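\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Set-up}

\begin{document}
\title[Resurgence of edge ideals of graphs]{The containment problem and the resurgence of edge ideals of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I(G)$ be the edge ideal of a finite simple graph $G$. We determine all pairs $(s,t)$ with $I(G)^{(s)}\subseteq I(G)^t$, and we obtain a finite formula for the resurgence of $I(G)$ in terms of $k$-fold clique numbers of induced subgraphs. We also characterize the graphs whose resurgence equals their asymptotic resurgence.
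\end{abstract}

\section{Introduction}

Let $I$ be a radical homogeneous ideal in a polynomial ring $R=K[x_1,\ldots,x_n]$ over a field $K$, and let $I^{(s)}$ denote its $s$-th symbolic power. The \emph{containment problem} asks for all pairs $(s,t)$ such that $I^{(s)}\subseteq I^t$. Ein, Lazarsfeld and Smith, \cite{ELS}, and Hochster and Huneke, \cite{HH}, proved that the containment holds when $s\geq ht$, where $h$ is the big height of $I$. To measure the optimal ratio for a given ideal, Bocci and Harbourne, \cite{BH}, defined the \emph{resurgence}
\[
\rho(I)=\sup\Big\{\frac st \;\Big|\; I^{(s)}\not\subseteq I^t\Big\},
\]
and Guardo, Harbourne and Van Tuyl, \cite{GHV}, defined the \emph{asymptotic resurgence}
\[
\rho_a(I)=\sup\Big\{\frac st \;\Big|\; I^{(sr)}\not\subseteq I^{tr}\text{ for all } r\gg0\Big\}.
\]
Clearly $\rho_a(I)\leq\rho(I)$. For monomial ideals the asymptotic resurgence can be found by linear programming, \cite{DFMS}. The resurgence is harder to compute, since it also depends on containments between small powers. In this paper, we compute it for every squarefree quadratic monomial ideal.

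Such an ideal is the edge ideal $I(G)=(x_ix_j\mid\{x_i,x_j\}\in E(G))$ of a simple graph $G$. DiPasquale, Francisco, Mermin and Schweig, \cite{DFMS}, building on \cite{Wald}, showed that
\[
\rho_a(I(G))=2-\frac{2}{\chi_f(G)},
\]
where $\chi_f(G)$ is the fractional chromatic number. They asked whether $\rho(I(G))$ has the same value, and proved this when $I(G)$ is normal. Conner found that the answer is negative for three disjoint triangles, \cite[Example 4.4]{DD}. This left open both the value of $\rho(I(G))$ and the determination of the graphs for which equality holds.

The resurgence has been computed for odd cycles by Janssen, Kamp and Vander Woude, \cite{JKV}, and for unicyclic graphs by Gu, H\`a, O'Rourke and Skelton, \cite{GHOS}. The closest earlier work is that of Jayanthan, Kumar and Mukundan, \cite{JKM}. They computed $\rho(I(G))$ when $G$ is a clique-sum of bipartite graphs and odd cycles of one fixed length, and found that it depends on the number of odd cycles that are pairwise at distance at least two. For general graphs, H\`a and Trung, \cite{HT}, proved that $I(G)^{(2t-1)}\subseteq I(G)^t$, and DiPasquale and Drabkin, \cite{DD}, proved that $\rho(I(G))<2$.

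For a graph $H$, let $\omega_k(H)$ be the $k$-fold clique number, that is, the largest size of a multiset of vertices having at most $k$ members in each independent set. Two induced subgraphs are \emph{anticomplete} if they are disjoint and no edge joins them. Our main result is the following.

\begin{theorem}\label{intro} (Theorems \ref{containment} and \ref{main})
Let $G$ be a graph with at least one edge.
\begin{enumerate}
\item For $s,t\geq1$, we have $I(G)^{(s)}\not\subseteq I(G)^t$ if and only if there are pairwise anticomplete connected induced subgraphs $H_1,\ldots,H_c$ and integers $k_i,m_i\geq0$ with $m_i\leq\omega_{k_i}(H_i)$ such that
\[
\sum_{i=1}^c(m_i-k_i)\geq s\quad\text{and}\quad\sum_{i=1}^c\Big\lfloor\frac{m_i}2\Big\rfloor<t.
\]
\item The resurgence of $I(G)$ is the largest of $2-2/\chi_f(G)$ and the finitely many numbers
\[
\frac{2\sum_{i=1}^c(m_i-k_i)}{2+\sum_{i=1}^c(m_i-1)}
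\]
obtained from such data with $c\geq3$, each $H_i$ non-bipartite, each $m_i$ odd, and $k_i<2(h_i+1)h_i^{h_i/2}$, where $h_i=|V(H_i)|$.
\end{enumerate}
\end{theorem}

From this we obtain a necessary and sufficient condition for $\rho(I(G))=\rho_a(I(G))$. Equality holds when $G$ does not have three pairwise anticomplete odd cycles, and it holds for almost all graphs. In general $\rho(I(G))<\frac32\rho_a(I(G))$, and the constant is optimal. The resurgences of edge ideals are exactly the rational numbers in $[1,2)$. For $h$-perfect graphs the formula involves only induced odd cliques and odd cycles. In particular, for a perfect graph,
\[
\rho(I(G))=2-\frac{2}{\max\{\omega(G),\kappa(G)+1\}},
\]
where $\kappa(G)$ is the largest value of $r_1+\cdots+r_c$ for which $K_{2r_1+1}\sqcup\cdots\sqcup K_{2r_c+1}$ is an induced subgraph of $G$.

The main tool is the Tutte--Berge formula for $b$-matchings. Matching theory has been applied to powers of edge ideals before, for example to their associated primes in \cite{MMV} and \cite{LT}, and to their regularity in \cite{CRS}. Here it is used to replace a monomial in $I(G)^{(s)}\setminus I(G)^t$ by one whose failure to lie in $I(G)^t$ is explained by parity alone.

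Section \ref{prelim} fixes the notation and states the results that we quote. In Section \ref{reduction}, we solve the containment problem and estimate the contribution of a single subgraph $H_i$. In Section \ref{resurgence}, we prove the formula for the resurgence and derive its consequences.

\section{Preliminaries}\label{prelim}

All graphs are finite and simple, and $\NN=\{0,1,2,\ldots\}$. A \emph{weighting} of a graph $G$ is a vector $a\in\NN^{V(G)}$. For $U\subseteq V(G)$, put $a(U)=\sum_{v\in U}a_v$, and put $|a|=a(V(G))$. We identify the vertices with the variables of $R$ and write $x^a$ for the monomial with exponent vector $a$.

Let $\alpha(a)$ be the maximum of $a(S)$ over the independent sets $S$, and let $\tau(a)$ be the minimum of $a(C)$ over the vertex covers $C$. The vertex covers are the complements of the independent sets, so
\[
\tau(a)=|a|-\alpha(a).
\]
An \emph{$a$-matching} is a multiset of edges in which every vertex $v$ occurs at most $a_v$ times. Let $\nu(a)$ be the largest size of an $a$-matching.

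The ideal $I(G)^t$ is generated by the products of $t$ edges, and $I(G)^{(s)}$ is the intersection of the ideals $(C)^s$ over the minimal vertex covers $C$. This gives the standard membership test below, see \cite{HT}.

\begin{lemma}\label{membership}
We have $x^a\in I(G)^t$ if and only if $\nu(a)\geq t$, and $x^a\in I(G)^{(s)}$ if and only if $\tau(a)\geq s$.
\end{lemma}

We use the Tutte--Berge formula in the following weighted form.

\begin{theorem}\cite[Theorem 31.1]{Sch}\label{TB}
For every weighting $a$ of a graph $G$,
\[
\nu(a)=\min_{U\subseteq V(G)}\Big(a(U)+\sum_H\Big\lfloor\frac{a(V(H))}2\Big\rfloor\Big),
\]
where $H$ runs over the components of $G\setminus U$ that contain an edge.
\end{theorem}

\begin{definition}
For a graph $H$ and $k\in\NN$, the $k$-fold clique number of $H$ is
\[
\omega_k(H)=\max\{|a|\;\mid\; a\in\NN^{V(H)},\ \alpha(a)\leq k\}.
\]
\end{definition}

Thus $\omega_0(H)=0$, and $\omega_1(H)$ is the clique number $\omega(H)$. By lowering weights, one sees that for $0\leq m\leq\omega_k(H)$ there is a weighting with $|a|=m$ and $\alpha(a)\leq k$.

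By linear programming duality, \cite[Chapter 3]{SU}, the fractional chromatic number $\chi_f(H)$ is the maximum of the sum of the coordinates on the polytope
\[
P(H)=\{w\in\mathbb{R}_{\geq0}^{V(H)}\mid w(S)\leq1\text{ for all independent sets }S\}.
\]
It is rational, and for an induced subgraph $H$ of $G$,
\begin{equation}\label{frac}
\omega_k(H)\leq k\,\chi_f(H)\leq k\,\chi_f(G).
\end{equation}
Recall that $\chi_f(H)\leq2$ for bipartite $H$, that $\chi_f(K_w)=w$, and that $\chi_f(C_{2l+1})=2+1/l$. The fractional chromatic number of a disjoint union is the maximum over its parts.

\begin{theorem}\cite[Section 3]{DFMS}, \cite{Wald}\label{asym}
If $G$ has an edge, then $\rho_a(I(G))=2-2/\chi_f(G)$.
\end{theorem}

\section{The containment problem: reduction to anticomplete subgraphs}\label{reduction}

By Lemma \ref{membership}, we have to find how large $\tau(a)$ can be when $\nu(a)$ is bounded. We show that it suffices to consider weightings supported on anticomplete subgraphs, and to bound the matching number on each of them by half of its total weight.

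\begin{setup}\label{setup}
Let $G$ be a graph with at least one edge, $I=I(G)$ and $\chi=\chi_f(G)$. A \emph{system} in $G$ is a list
\[
\cS=\big((H_1,k_1,m_1),\ldots,(H_c,k_c,m_c)\big),\qquad c\geq1,
\]
where $H_1,\ldots,H_c$ are pairwise anticomplete connected induced subgraphs of $G$, and $k_i,m_i\in\NN$ satisfy $m_i\leq\omega_{k_i}(H_i)$. We put
\[
\tau(\cS)=\sum_{i=1}^c(m_i-k_i)\quad\text{and}\quad\nu(\cS)=\sum_{i=1}^c\Big\lfloor\frac{m_i}2\Big\rfloor.
\]
\end{setup}

This notation is in force for the rest of the paper. The next two lemmas pass between systems and weightings. The first is the easy direction; compare the non-containments for sums of ideals in \cite[Section 3]{JKM}.

\begin{lemma}\label{realize}
For every system $\cS$ there is a weighting $a$ of $G$ with $\tau(a)\geq\tau(\cS)$ and $\nu(a)\leq\nu(\cS)$.
\end{lemma}

\begin{proof}
On each $H_i$ choose a weighting of total weight $m_i$ in which every independent set has weight at most $k_i$. Let $a$ agree with these weightings and vanish elsewhere. Then $\alpha(a)\leq\sum k_i$, so $\tau(a)\geq\tau(\cS)$.

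Both ends of an edge in an $a$-matching have positive weight. Since the $H_i$ are anticomplete, such an edge lies in a single $H_i$. At most $\lfloor m_i/2\rfloor$ edges of the $a$-matching lie in $H_i$, and hence $\nu(a)\leq\nu(\cS)$.
\end{proof}

\begin{lemma}\label{extract}
For every weighting $a$ of $G$ there is a system $\cS$ with $\tau(\cS)\geq\tau(a)$ and $\nu(\cS)=\nu(a)$.
\end{lemma}

\begin{proof}
Let $U$ attain the minimum in Theorem \ref{TB}, and put $u=a(U)$. Let $H_1,\ldots,H_c$ be the components of $G\setminus U$ that contain an edge. They are pairwise anticomplete connected induced subgraphs of $G$. Put $m_i=a(V(H_i))$, and let $k_i$ be the largest weight of an independent set of $H_i$. Then $m_i\leq\omega_{k_i}(H_i)$, and $H_i$ has a vertex cover of weight $m_i-k_i$. These covers together with $U$ form a vertex cover of $G$. Therefore
\begin{equation}\label{split}
\tau(a)\leq u+\sum_{i=1}^c(m_i-k_i)\quad\text{and}\quad\nu(a)=u+\sum_{i=1}^c\Big\lfloor\frac{m_i}2\Big\rfloor.
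\end{equation}

Suppose $c=0$. Let $e$ be any edge of $G$. Since $\omega_u(e)=2u$, the single triple $(e,u,2u)$ is a system. It satisfies $\tau(\cS)=\nu(\cS)=u$, as required by \eqref{split}.

Suppose $c\geq1$. Add $u$ to the weights of both ends of one edge of $H_1$. An independent set contains at most one of these two vertices, so
\[
m_1+2u\leq\omega_{k_1+u}(H_1).
\]
Let $\cS$ consist of $(H_1,k_1+u,m_1+2u)$ and the triples $(H_i,k_i,m_i)$ for $i\geq2$. Then $\tau(\cS)$ and $\nu(\cS)$ are the two right hand sides in \eqref{split}.
\end{proof}

We can now solve the containment problem.

\begin{theorem}\label{containment}
For $s,t\geq1$, we have $I^{(s)}\not\subseteq I^t$ if and only if there is a system $\cS$ with $\tau(\cS)\geq s$ and $\nu(\cS)<t$.
\end{theorem}

\begin{proof}
Both ideals are monomial. By Lemma \ref{membership}, the containment fails if and only if some weighting $a$ has $\tau(a)\geq s$ and $\nu(a)<t$. Now apply Lemmas \ref{realize} and \ref{extract}.
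\end{proof}

For a real number $\lambda$, define the \emph{gain} of a pair $(k,m)$ to be
\[
g_\lambda(k,m)=m-k-\lambda\Big\lfloor\frac m2\Big\rfloor.
\]
The following observation is immediate from Theorem \ref{containment}.

\begin{obs}\label{sup}
We have $\rho(I)=\sup_{\cS}\tau(\cS)/(\nu(\cS)+1)$, where $\cS$ runs over all systems. Moreover,
\[
\frac{\tau(\cS)}{\nu(\cS)+1}\leq\lambda\quad\text{if and only if}\quad\sum_{i=1}^cg_\lambda(k_i,m_i)\leq\lambda.
\]
\end{obs}

Infinitely many systems occur in this supremum. The next two lemmas allow us to discard all but finitely many.

\begin{lemma}\label{gain}
Let $H$ be an induced subgraph of $G$, let $m\leq\omega_k(H)$, and let $\lambda\geq2-2/\chi$.
\begin{enumerate}
\item If $m$ is even, then $g_\lambda(k,m)\leq0$.
\item If $m$ is odd, then $g_\lambda(k,m)\leq\lambda/2$.
\item If $m\leq2k$, and in particular if $H$ is bipartite, then $g_\lambda(k,m)\leq0$.
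\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{frac}, $k\geq m/\chi$. Hence $m-k\leq(1-1/\chi)m\leq\lambda m/2$, which gives (1) and (2). If $m\leq2k$, then $k\geq\lceil m/2\rceil$, so $m-k\leq\lfloor m/2\rfloor$. Since $\chi\geq2$, we have $\lambda\geq1$, and (3) follows. For bipartite $H$ the inequality $m\leq2k$ comes from \eqref{frac}.
\end{proof}

\begin{lemma}\label{bounded}
Let $H$ be an induced subgraph of $G$ on $h$ vertices, let $m\leq\omega_k(H)$ be odd, and let $\lambda\geq2-2/\chi$. Then there are $k'<2(h+1)h^{h/2}$ and an odd $m'\leq\omega_{k'}(H)$ such that $g_\lambda(k',m')\geq g_\lambda(k,m)$.
\end{lemma}

\begin{proof}
A vertex $w$ of $P(H)$ is the unique solution of $h$ linear equations whose coefficients and constant terms are $0$ or $1$. By Cramer's rule and Hadamard's inequality, $dw$ is integral for some integer $d$ with $1\leq d\leq h^{h/2}$.

Choose a weighting $a$ of $H$ with $|a|=m$ and $\alpha(a)\leq k$. Since $m\geq1$, we have $k\geq1$ and $a/k\in P(H)$. By Carath\'eodory's theorem, $a/k$ is a convex combination of at most $h+1$ vertices $w_j$ of $P(H)$. With $d_j$ chosen as above, we may therefore write
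\[
(a,k)=\sum_j\mu_j\,(d_jw_j,d_j),\qquad\mu_j\geq0.
\]
Put $e_j=2\lfloor\mu_j/2\rfloor$ and
\[
(b,l)=\sum_je_j\,(d_jw_j,d_j),\qquad(a',k')=\sum_j(\mu_j-e_j)\,(d_jw_j,d_j).
\]
The vector $(b,l)$ is integral and $|b|$ is even. Hence $(a',k')=(a,k)-(b,l)$ is integral and $m'=|a'|$ is odd. All coefficients are non-negative and each $w_j$ lies in $P(H)$. Thus $a'$ and $b$ are weightings with $\alpha(a')\leq k'$ and $\alpha(b)\leq l$. Since $\mu_j-e_j<2$, we get $k'<2(h+1)h^{h/2}$. Finally, as $|b|$ is even,
\[
g_\lambda(k,m)=g_\lambda(k',m')+g_\lambda(l,|b|)\leq g_\lambda(k',m')
\]
by Lemma \ref{gain}(1).
\end{proof}

\section{Resurgence of edge ideals of graphs}\label{resurgence}

In this section, we prove the formula for $\rho(I)$, compare $\rho(I)$ with $\rho_a(I)$, and evaluate the formula for several classes of graphs.

\begin{definition}
A system is \emph{reduced} if $c\geq3$ and, for every $i$, the graph $H_i$ is non-bipartite, $m_i$ is odd and $k_i<2(h_i+1)h_i^{h_i/2}$, where $h_i=|V(H_i)|$.
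\end{definition}

A graph has only finitely many reduced systems, and may have none.

\begin{theorem}\label{main}
For every graph $G$ with at least one edge,
\[
\rho(I(G))=\max\Big(\Big\{2-\frac2{\chi_f(G)}\Big\}\cup\Big\{\frac{\tau(\cS)}{\nu(\cS)+1}\;\Big|\;\cS\text{ is a reduced system}\Big\}\Big).
\]
\end{theorem}

\begin{proof}
Let $\lambda$ denote the right hand side. By Theorem \ref{asym} and Observation \ref{sup}, $\rho(I)\geq\lambda$. For the reverse inequality, we must show that the gains $g_\lambda(k_i,m_i)$ of an arbitrary system add up to at most $\lambda$.

Delete the triples in which $m_i$ is even or $H_i$ is bipartite. By Lemma \ref{gain}, this does not decrease the sum. If at most two triples remain, then the sum is at most $\lambda$ by Lemma \ref{gain}(2). If at least three remain, apply Lemma \ref{bounded} to each of them. This again does not decrease the sum, and it produces a reduced system. The gains of a reduced system add up to at most $\lambda$, by the choice of $\lambda$ and Observation \ref{sup}.
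\end{proof}

We next decide when the first term gives the maximum. For an induced subgraph $H$ of $G$, put
\[
\delta(H)=\min\{\chi k-m\mid k\geq1,\ m\text{ odd},\ 1\leq m\leq\omega_k(H)\}.
\]
The numbers in this set are non-negative by \eqref{frac}, and they have a common denominator. So the minimum exists.

\begin{theorem}\label{equality}
We have $\rho(I)=\rho_a(I)$ if and only if
\[
\delta(H_1)+\cdots+\delta(H_c)\geq(c-2)(\chi-1)
\]
for every family of $c\geq3$ pairwise anticomplete connected non-bipartite induced subgraphs $H_1,\ldots,H_c$ of $G$.
\end{theorem}

\begin{proof}
If all $m_i$ in a system $\cS$ are odd, then $2\nu(\cS)=\sum m_i-c$. Hence
\[
\chi\Big[\Big(2-\frac2\chi\Big)(\nu(\cS)+1)-\tau(\cS)\Big]=\sum_{i=1}^c(\chi k_i-m_i)-(c-2)(\chi-1).
\]
If the stated inequalities hold, then the right hand side is non-negative for every reduced system, and Theorem \ref{main} gives $\rho(I)=2-2/\chi$. If one of them fails, choose $(k_i,m_i)$ attaining $\delta(H_i)$. The right hand side is then negative, and Observation \ref{sup} gives $\rho(I)>2-2/\chi$.
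\end{proof}

If $I$ is normal, then $G$ does not have two anticomplete odd cycles, see \cite{DFMS}. The next corollary therefore extends the normal case. Conner's example shows that three cannot be replaced by four.

\begin{corollary}\label{three}
If $G$ does not have three pairwise anticomplete induced odd cycles, then $\rho(I)=\rho_a(I)=2-2/\chi$. In particular, this holds when the induced matching number of $G$ is at most two.
\end{corollary}

\begin{proof}
Every non-bipartite graph contains an induced odd cycle. So $G$ has no reduced system.
\end{proof}

\begin{corollary}\label{values}
The resurgences of nonzero edge ideals are exactly the rational numbers in $[1,2)$.
\end{corollary}

\begin{proof}
In a reduced system all $k_i\geq1$, so $\tau(\cS)\leq2\nu(\cS)$. By Theorem \ref{main}, $\rho(I)$ is rational and $1\leq\rho(I)<2$, as was known from \cite{DFMS} and \cite{DD}.

Conversely, a rational number in $[1,2)$ has the form $2-2q/p$ with positive integers $p\geq2q$. Let $K_{p/q}$ be the graph on $\mathbb{Z}/p\mathbb{Z}$ in which two vertices are adjacent when their cyclic distance is at least $q$. Its fractional chromatic number is $p/q$, \cite[Section 3.2]{SU}. The other vertices not adjacent to $0$ form the two independent sets $\{1,\ldots,q-1\}$ and $\{-1,\ldots,-(q-1)\}$. By symmetry, no odd cycle is anticomplete to a vertex. Corollary \ref{three} gives $\rho(I(K_{p/q}))=2-2q/p$.
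\end{proof}

The following upper bound involves fractional chromatic numbers only. Let $\theta(G)$ be the maximum of $\sum_i(\chi_f(H_i)-1)$ over all families of pairwise anticomplete non-bipartite induced subgraphs, the empty family included.

\begin{corollary}\label{theta}
With $z=\max\{\chi,\,1+\theta(G)/2\}$, we have $\rho(I)\leq2-2/z$. Consequently, the proportion of labelled graphs on $n$ vertices with $\rho(I(G))=\rho_a(I(G))$ tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Put $\lambda=2-2/z$, and let $(H,k,m)$ be a triple of a reduced system. Since $m\leq k\chi_f(H)$, $\chi_f(H)\leq z$ and $k\geq1$,
\[
g_\lambda(k,m)=1-k+\frac{m-1}z\leq1-\frac1z+k\Big(\frac{\chi_f(H)}z-1\Big)\leq\frac{\chi_f(H)-1}z.
\]
So the gains add up to at most $\theta(G)/z\leq\lambda$. Theorem \ref{main} gives the bound.

Now let $G$ be a uniformly random graph on $n$ vertices, and let $l=\lceil3\log_2n\rceil$. The expected number of independent sets of size $l$ is at most $n^l2^{-l(l-1)/2}$. The expected number of anticomplete pairs of sets of size $l$ is at most $n^{2l}2^{-l^2}$. Both tend to $0$, so we may assume that $G$ has neither. Then $\chi\geq n/l$.

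Consider pairwise anticomplete subgraphs $H_1,\ldots,H_c$, where $H_1$ has the most vertices. We claim that $H_2,\ldots,H_c$ have fewer than $3l$ vertices in total. This is clear if $H_1$ has at least $l$ vertices. Otherwise every $H_i$ has fewer than $l$ vertices, and a family with total size at least $3l$ could be divided into two parts of size at least $l$. This proves the claim.

Since $\chi_f(H_i)\leq|V(H_i)|$, we get $\theta(G)\leq\chi+3l$. For large $n$ this is at most $2\chi-2$, and so $z=\chi$.
\end{proof}

We now determine how large $\rho(I)$ can be for a given value of $\rho_a(I)$. For bipartite graphs both invariants equal $1$, by Corollary \ref{three}.

\begin{corollary}\label{gap}
Let $G$ be non-bipartite and $l=\lceil1/(\chi-2)\rceil$. Then $\rho(I)<1+1/l$, and $1+1/l$ is the supremum of the resurgences of all graphs with fractional chromatic number $\chi$. In particular,
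\[
\rho(I)<\tfrac32\,\rho_a(I)\quad\text{and}\quad\rho(I)-\rho_a(I)<\tfrac23,
\]
and neither constant can be improved.
\end{corollary}

\begin{proof}
Put $\lambda=1+1/l$. For $l=1$ the inequality $\rho(I)<\lambda$ is part of Corollary \ref{values}. Let $l\geq2$. Then $\chi<2+1/(l-1)$, so $2-2/\chi<2l/(2l-1)\leq\lambda$.

Let $(H,k,m)$ be a triple of a reduced system and write $m=2k+j$. If $j\leq0$, then $g_\lambda(k,m)\leq0$ by Lemma \ref{gain}(3). If $j\geq1$, then $j\leq(\chi-2)k$ gives $k\geq(l-1)j+1$. Hence
\[
l\,g_\lambda(k,m)=lj-k-\frac{(l+1)(j-1)}2\leq(j-1)\Big(1-\frac{l+1}2\Big)\leq0.
\]
Thus $\tau(\cS)\leq\lambda\,\nu(\cS)$ for every reduced system, and Theorem \ref{main} gives $\rho(I)<\lambda$.

For sharpness, write $\chi=p/q$ and take the disjoint union of $K_{p/q}$ with $c$ copies of $C_{2l+1}$. Since $2+1/l\leq\chi$, its fractional chromatic number is $\chi$. The $c$ triples $(C_{2l+1},l,2l+1)$ form a system. So the resurgence is at least $c(l+1)/(cl+1)$, which tends to $\lambda$.

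Finally, $\chi\geq2+1/l$ gives $\rho_a(I)\geq(2l+2)/(2l+1)$. Therefore
\[
\frac{\rho(I)}{\rho_a(I)}<\frac{2l+1}{2l}\leq\frac32\quad\text{and}\quad\rho(I)-\rho_a(I)<\frac{l+1}{l(2l+1)}\leq\frac23.
\]
Both bounds are approached by the graphs above when $\chi=3$.
\end{proof}

Next, we consider a class of graphs for which the $k$-fold clique numbers can be eliminated. A graph is \emph{$h$-perfect} if the convex hull of the indicator vectors of its independent sets is defined by the following inequalities: $y\geq0$; $y(Q)\leq1$ for all cliques $Q$; and $y(C)\leq r$ for all cycles $C$ of length $2r+1$. Perfect graphs and odd cycles are $h$-perfect, and so are clique-sums of $h$-perfect graphs, see \cite{Chv}.

\begin{lemma}\label{hchi}
Let $G$ be $h$-perfect, and let $H$ be an induced subgraph whose shortest odd cycle has length $2l+1$. Then $\chi_f(H)=\max\{\omega(H),2+1/l\}$.
\end{lemma}

\begin{proof}
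Let $z$ be the right hand side. Since a shortest odd cycle is induced, $\chi_f(H)\geq z$. Let $y$ be $1/z$ on $V(H)$ and $0$ elsewhere. It satisfies the clique inequalities. Let $C$ be a cycle of length $2r+1$ in $G$. If $C$ lies in $H$, then $r\geq l$ and $y(C)=(2r+1)/z\leq r$. Otherwise $y(C)\leq2r/z\leq r$. Hence $y$ is a convex combination of indicator vectors of independent sets. Taking the inner product with $w\in P(H)$ shows that the coordinates of $w$ add up to at most $z$.
\end{proof}

For a graph $F$, write $\tau(F)$ and $\nu(F)$ for its vertex cover number and its matching number. They are additive over components. They equal $2r$ and $r$ for $K_{2r+1}$, and $l+1$ and $l$ for $C_{2l+1}$.

\begin{theorem}\label{hperfect}
If $G$ is $h$-perfect, then $\rho(I)$ is the largest of $2-2/\chi$ and the numbers $\tau(F)/(\nu(F)+1)$, where $F$ runs over the induced subgraphs of $G$ whose components are odd cliques and odd cycles.
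\end{theorem}

\begin{proof}
Let $\lambda$ be the stated maximum. A nonempty subgraph $F$ of this kind gives a system, with triples $(K_{2r+1},1,2r+1)$ and $(C_{2l+1},l,2l+1)$, which has the same $\tau$ and $\nu$ as $F$. Hence $1\leq\lambda\leq\rho(I)<2$.

Let $(H,k,m)$ be a triple of a reduced system. We show that either its gain is at most $0$, or $H$ contains an induced odd clique or odd cycle whose triple has at least the same gain. Since $m$ is odd,
\[
g_\lambda(k,m)=\Big(1-\frac\lambda2\Big)m-k+\frac\lambda2.
\]

Suppose $w=\omega(H)\geq3$, and let $w'$ be the largest odd integer not exceeding $w$. By Lemma \ref{hchi} and \eqref{frac}, $m\leq wk$. As $m$ is odd, it follows that $m\leq w'+(k-1)w$. Also $(1-\lambda/2)w\leq1$, because $\lambda\geq2-2/w$. Therefore
\[
g_\lambda(k,m)\leq g_\lambda(1,w')+(k-1)\Big(\Big(1-\frac\lambda2\Big)w-1\Big)\leq g_\lambda(1,w'),
\]
which is the gain of a clique $K_{w'}$ in $H$.

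Suppose $H$ has no triangle, and let $2l+1$ be the length of its shortest odd cycle. Write $m=2k+j$. If $j\leq0$, the gain is at most $0$ by Lemma \ref{gain}(3). If $j\geq1$, then Lemma \ref{hchi} and \eqref{frac} give $k\geq jl$. Using $\lambda\geq1$, we get
\[
g_\lambda(k,m)=(1-\lambda)k+\Big(1-\frac\lambda2\Big)j+\frac\lambda2\leq j\Big(l+1-\frac{\lambda(2l+1)}2\Big)+\frac\lambda2.
\]
The coefficient of $j$ is at most $0$, since $\lambda\geq2-2/\chi_f(H)=(2l+2)/(2l+1)$. So the last expression is at most its value at $j=1$. That value is $g_\lambda(l,2l+1)$, the gain of a shortest odd cycle of $H$.

The cliques and cycles chosen in the different $H_i$ are pairwise anticomplete. Let $F$ be their union. The gains of the reduced system add up to at most $\tau(F)-\lambda\,\nu(F)\leq\lambda$. By Theorem \ref{main}, $\rho(I)\leq\lambda$.
\end{proof}

A clique-sum of odd cycles and bipartite graphs is $h$-perfect and contains no $K_4$. The next corollary therefore removes the assumption in \cite{JKM} that all odd cycles have the same length.

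\begin{corollary}
Let $G$ be a non-bipartite $h$-perfect graph without $K_4$, whose shortest odd cycle has length $2l+1$. Then
\[
\rho(I)=1+\max\Big\{\frac1{2l+1},\ \max\frac{c-1}{l_1+\cdots+l_c+1}\Big\},
\]
where the inner maximum runs over the families of pairwise anticomplete induced cycles of lengths $2l_1+1,\ldots,2l_c+1$.
\end{corollary}

\begin{proof}
By Lemma \ref{hchi}, $\chi=2+1/l$. Every non-trivial odd clique of $G$ is a triangle, hence an odd cycle. Apply Theorem \ref{hperfect}.
\end{proof}

Recall that $\kappa(G)$ is the largest value of $r_1+\cdots+r_c$ over the induced subgraphs $K_{2r_1+1}\sqcup\cdots\sqcup K_{2r_c+1}$ of $G$.

\begin{corollary}\label{perfect}
If $G$ is perfect, then
\[
\rho(I)=2-\frac2{\max\{\omega(G),\kappa(G)+1\}}.
\]
In particular, $\rho(I)=\rho_a(I)$ if and only if $\kappa(G)<\omega(G)$.
\end{corollary}

\begin{proof}
Here $\chi=\omega(G)$, and every induced odd cycle is a triangle. So each $F$ in Theorem \ref{hperfect} satisfies $\tau(F)=2\nu(F)$, and the largest value of $\nu(F)$ is $\kappa(G)$.
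\end{proof}

The asymptotic resurgence of a perfect graph depends only on its clique number. In contrast, the resurgence can encode the induced matching number of a bipartite graph.

\begin{corollary}
Computing $\rho(I(G))$ is NP-hard for perfect graphs with clique number three. Deciding whether $\rho(I(G))=\rho_a(I(G))$ is coNP-hard for perfect graphs.
\end{corollary}

\begin{proof}
Computing the induced matching number $\im(B)$ of a bipartite graph $B$ is NP-hard, \cite{Cam}. Let $B$ have an edge, and form $G$ by replacing every vertex on one side of $B$ by two adjacent copies. Then $G$ is perfect by the replication lemma, \cite{Lov}, and $\omega(G)=3$. The triangles of $G$ correspond to the edges of $B$, and anticomplete families of triangles correspond to induced matchings. Hence $\kappa(G)=\im(B)$, and $\rho(I(G))$ determines $\max\{2,\im(B)\}$ by Corollary \ref{perfect}.

For $j\geq2$, the perfect graph $G'=G\sqcup K_{2j}$ has $\omega(G')=2j$ and $\kappa(G')=\im(B)+j-1$. So its two resurgences agree if and only if $\im(B)\leq j$.
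\end{proof}

In Theorem \ref{hperfect}, only squarefree monomials are needed to detect that $\rho(I)>\rho_a(I)$. The following example shows that weights cannot be avoided for general graphs.

\begin{example}\label{grotzsch}
Let $M$ be the Gr\"otzsch graph. It consists of a cycle $u_1,\ldots,u_5$, vertices $v_i$ adjacent to $u_{i-1}$ and $u_{i+1}$, and a vertex $w$ adjacent to all $v_i$. Let $G$ be the disjoint union of three copies of $M$. Then
\[
\rho_a(I(G))=\frac{38}{29}\quad\text{and}\quad\rho(I(G))=\frac{57}{43}.
\]
\end{example}

\begin{proof}
The first value follows from $\chi_f(M)=29/10$, \cite{LPU}. Give weight $3$ to each $u_i$, weight $2$ to each $v_i$, and weight $4$ to $w$. The total weight is $29$, and every independent set has weight at most $10$. Three triples $(M,10,29)$ thus form a system with $\tau(\cS)=57$ and $\nu(\cS)=42$. So $\rho(I(G))\geq\lambda:=57/43>38/29$.

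The graph $M$ has $11$ vertices, minimum degree $3$ and no triangle. Two anticomplete induced odd cycles in $M$ would both have length $5$, and the one remaining vertex would have to be adjacent to all of their vertices. This is impossible, so every reduced system in $G$ has $c=3$.

It now suffices to show that $g_\lambda(k,m)\leq\lambda/3$ for odd $m\leq29k/10$. This inequality is equivalent to $86k\geq29m+19$. For $m\geq29$ it follows from $k\geq10m/29$. For $m<29$ it follows from $k\geq(m+1)/3$, which holds because $m<3k$.
\end{proof}

In this example $57/43$ is in lowest terms and $G$ has only $33$ vertices. Hence no induced subgraph $F$ satisfies $\tau(F)/(\nu(F)+1)=\rho(I(G))$. This leads to the following question.

\begin{question}
For which graphs $G$ is $\rho(I(G))$ equal to the largest of $\rho_a(I(G))$ and the numbers $\tau(F)/(\nu(F)+1)$, where $F$ runs over all induced subgraphs of $G$?
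\end{question}

\end{document}
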